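\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,fullpage}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\br}[1]{\langle #1\rangle}
\newcommand{\sg}{\operatorname{sg}}
\newcommand{\bs}[1]{\boldsymbol{#1}}

\begin{document}

\title{The Ramsey number of the unavoidable drawings\\ of complete multipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Balogh, Parada and Salazar proved that if $N$ is large enough, then every simple drawing of the complete $m$-partite graph with classes of size $N$ contains a canonical drawing with classes of size $n$. We show that the least such $N$ is $2^{\Theta(mn+m^2\log n)}$, with absolute implied constants, for all $m\ge2$ and $n\ge3$. For $m=2$, which is Negami's theorem, the best previous upper bound was doubly exponential in $n$.
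\end{abstract}

\section{Introduction}

A drawing of a graph is \emph{simple} if no edge passes through a vertex, no three edges cross at one point, and any two edges share at most one point, which is a common end or a proper crossing. Our drawings are simple and lie on an oriented sphere. Two drawings are \emph{weakly isomorphic} if some isomorphism of their graphs preserves which pairs of edges cross. The \emph{rotation} at a vertex or at a crossing is the clockwise cyclic order of the arcs leaving it, each arc being named after the vertex it leads to. We write $K_n^m$ for the complete $m$-partite graph with classes of size $n$. Logarithms are binary.

\subsection{Background: unavoidable drawings and their bounds}

Let $B_n$ be the straight-line drawing of $K_{n,n}$ whose classes lie on two parallel lines. Negami~\cite{negami} showed that every large enough drawing of $K_{N,N}$ contains $B_n$, up to weak isomorphism. An analogous result for complete graphs is due to Pach, Solymosi and T\'oth~\cite{pst}, with bounds improved by Suk and Zeng~\cite{sz}. The multipartite case was treated by Balogh, Parada and Salazar, whose \emph{canonical} drawings we recall in Section~\ref{sec:main}.

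\begin{theorem}[\cite{bps}]\label{thm:bps}
For all $m\ge2$ and $n\ge3$ there is an $N$ such that every drawing of $K_N^m$ has a subdrawing weakly isomorphic to a canonical drawing of $K_n^m$.
\end{theorem}

Let $N(m,n)$ be the least such $N$. The proof in~\cite{bps} applies a hypergraph Ramsey theorem repeatedly and states no bound. To our knowledge, bounds have appeared only for $m=2$. Keszegh, Suk, Tardos and Zeng~\cite{kstz} proved that $B_n$ is unavoidable when one class has more than $2(n-1)^4$ vertices and the other has at least $2^{n^{5n}}$. They also showed that about $2^{n/2}$ vertices are necessary, and they suspected that $2^{n^{5n}}$ can be replaced by a single exponential in a power of $n$.

\section{Our main result: the order of growth of $\log N(m,n)$}\label{sec:main}

\subsection{Natural pairs and canonical drawings}

If $A$ and $B$ are linearly ordered sets of vertices, then $-A$ is the reverse of $A$ and $A\cdot B$ is their concatenation. The pair $[A,B]$ is \emph{natural} if, whenever $a<a'$ in $A$ and $u<v$ in $B$, the edges $au$ and $a'v$ cross with rotation $(a,a',u,v)$. Negami showed that this holds exactly when the edges between $A$ and $B$ form a 1-page drawing with bounding order $A\cdot B$ (\cite[Lemma 5]{negami}, also quoted in~\cite{bps}). The definition from~\cite{bps} therefore reads as follows.

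A drawing of $K_n^m$ is \emph{canonical} if its classes can be ordered as $\bs1,\dots,\bs m$, and signs $\sigma(j,i)=\pm1$ can be chosen for $j\ne i$, so that for each $i$:
\begin{itemize}
\item[(C1)] for each $\varepsilon=\pm1$, the indices $j$ with $\sigma(j,i)=\varepsilon$ have a listing $j_1,\dots,j_p$ for which the pair $[\,\varepsilon\bs i,\ \sigma(i,j_1)\bs{j_1}\cdots\sigma(i,j_p)\bs{j_p}\,]$ is natural;
\item[(C2)] if $\sigma(j,i)\ne\sigma(l,i)$, then no edge between $\bs i$ and $\bs j$ crosses an edge between $\bs i$ and $\bs l$.
\end{itemize}

\subsection{The results}

\begin{theorem}\label{thm:main}
There are absolute constants $c,C>0$ such that for all $m\ge2$ and $n\ge3$,
\[
2^{c(mn+m^2\log n)}\le N(m,n)\le 2^{C(mn+m^2\log n)}.
\]
\end{theorem}

In particular $N(2,n)=2^{\Theta(n)}$. We do not determine the best constants, and our $C$ is very large. For $m=2$ a separate short argument gives an explicit exponent and keeps one class small, which confirms the suspicion in~\cite{kstz}.

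\begin{theorem}\label{thm:bip}
There is an absolute constant $C$ such that, for $n\ge3$, every drawing of a complete bipartite graph with classes of sizes at least $Cn^3$ and $n^32^{9n}$ contains a natural pair of two $n$-sets, and hence a subdrawing weakly isomorphic to $B_n$.
\end{theorem}

The upper bound in Theorem~\ref{thm:main} is reduced to two propositions in Section~\ref{sec:reduce}. The first finds a subdrawing of polynomial size whose edges can be $4$-coloured so that monochromatic complete bipartite subgraphs are natural. The second performs a Ramsey selection and an Erd\H os--Szekeres selection together, so that their costs in the exponent add instead of multiplying. They are proved in Sections~\ref{sec:tame} and~\ref{sec:mono}. The lower bound is proved in Section~\ref{sec:lower}, and Theorem~\ref{thm:bip} in Section~\ref{sec:bip}.

We use Dilworth's theorem in two standard forms. A partially ordered $N$-set has a chain or an antichain of size at least $\sqrt N$. If every pair from an $N$-set is comparable in one of $p$ partial orders, then one of these has a chain of size at least $N^{1/p}$.

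\section{Reducing the upper bound to two propositions}\label{sec:reduce}

\subsection{Signs of crossings}

For directed edges $au$ and $a'v$, let $\sg(au,a'v)$ be $1$ if they cross with rotation $(a,a',u,v)$, $-1$ if they cross with the reverse rotation, and $0$ if they do not cross. If $a,a'$ are both adjacent to $u,v$, we denote the resulting $K_{2,2}$ by $aa'|uv$. It is well known that it has at most one crossing (see~\cite{bps,kstz}). Put
\[
\br{u,v}_{aa'}=\sg(au,a'v)-\sg(av,a'u).
\]
This is $0$ if $aa'|uv$ has no crossing. Otherwise it is $1$ if $v$ immediately follows $u$ in the rotation at the crossing, and $-1$ if $u$ immediately follows $v$. It is symmetric in $a,a'$ and antisymmetric in $u,v$. Write
\[
a\lhd_{uv}a'\quad\text{if}\quad \br{a,a'}_{uv}=\br{u,v}_{aa'}=1,
\]
that is, if $au$ crosses $a'v$ with rotation $(a,a',u,v)$. Finally, let $\chi_a(u,v,w)$ be $1$ if $u,v,w$ appear in this cyclic order in the rotation at $a$, and $-1$ otherwise.

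\begin{lemma}\label{lem:id}
If $a,a'$ are adjacent to $u,v,w$, then
\begin{equation}\label{eq:id}
\br{u,v}_{aa'}+\br{v,w}_{aa'}+\br{w,u}_{aa'}=\tfrac12\bigl(\chi_a(u,v,w)+\chi_{a'}(u,v,w)\bigr).
\end{equation}
If $a,a'$ are adjacent to $u,w$ and $uw$ is an edge, then
\begin{equation}\label{eq:edge}
\br{a,a'}_{uw}=\tfrac12\bigl(\chi_u(a,a',w)+\chi_w(a,a',u)\bigr).
\end{equation}
\end{lemma}

\begin{proof}
Remove small discs around $a$ and $a'$, leaving an annulus $[0,1]\times\mathbb R/\mathbb Z$ whose second coordinate increases clockwise around $a$ and anticlockwise around $a'$. Lift the path $aua'$ to an arc from $(0,y_u)$ to $(1,z_u)$ in the universal cover, and do the same for $v$ and $w$. Up to a universal sign, $\br{u,v}_{aa'}$ is the algebraic intersection number of $aua'$ and $ava'$, which is $\lfloor y_u-y_v\rfloor-\lfloor z_u-z_v\rfloor$.

The cyclic sum of $\lfloor y_u-y_v\rfloor$ over $u,v,w$ is $-\frac32-\frac12\chi_a(u,v,w)$, and that of $\lfloor z_u-z_v\rfloor$ is $-\frac32+\frac12\chi_{a'}(u,v,w)$. This proves~\eqref{eq:id} up to a universal sign. The sign is fixed by taking $a,a',u,v,w$ clockwise in convex position, where both sides equal $1$.

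For~\eqref{eq:edge}, apply~\eqref{eq:id} to the paths $uaw$, $ua'w$ and the subdivided edge $uw$. The last of these crosses neither of the others.
\end{proof}

\begin{corollary}\label{cor:id}
\textup{(a)} If an odd number of $aa'|uv$, $aa'|vw$, $aa'|wu$ have a crossing, then $\chi_a(u,v,w)=\chi_{a'}(u,v,w)$.

\textup{(b)} Suppose that $u_1,\dots,u_d$ appear in this cyclic order at both $a$ and $a'$. Put $f_g=1-\br{u_g,u_{g+1}}_{aa'}\ge0$. Then $1-\br{u_j,u_l}_{aa'}=f_j+\dots+f_{l-1}$ for $j<l$. In particular, $\sum_g f_g\le2$.
\end{corollary}

\begin{proof}
In (a) the left side of~\eqref{eq:id} is odd, hence nonzero. In (b), \eqref{eq:id} says that $1-\br{u_j,u_l}_{aa'}$ is additive along increasing indices.
\end{proof}

The next fact appears in the proof of~\cite[Theorem 1.1]{kstz}. We include a proof.

\begin{lemma}\label{lem:trans}
The relation $\lhd_{uv}$ is transitive.
\end{lemma}

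\begin{proof}
Let $a\lhd_{uv}a'\lhd_{uv}a''$. By~\eqref{eq:id}, $\br{a,a''}_{uv}=1$. So if $a\lhd_{uv}a''$ fails, then $ua''$ crosses $av$. In the universal cover of the annulus between $u$ and $v$, take a lift $\pi'$ of $ua'v$, and the lifts $\pi$ of $uav$ and $\pi''$ of $ua''v$ that cross it. As $\br{a,a'}_{uv}=\br{a',a''}_{uv}$, the arc $\pi'$ starts between the other two, and the three arcs end in the reverse order. Hence $\pi''$ crosses $\pi$, and $\pi',\pi''$ start on the same side of $\pi$.

Let $x$ be the crossing of $\pi'$ and $\pi''$. It lies over $ua'$ and $a''v$. The arc $\pi'$ crosses $\pi$ only over $a'v$, after $x$. The arc $\pi''$ crosses $\pi$ only over $ua''$, before $x$. So $x$ lies on both sides of $\pi$, a contradiction.
\end{proof}

\subsection{The two propositions}

Consider a drawing of $K_L^m$ in which, for each vertex $a$, every class not containing $a$ is partitioned into at most two \emph{runs at $a$}. A run is an interval of the rotation at $a$, linearly ordered clockwise. If $u,v$ lie in the same run at $a$, let $o_a(u,v)$ be $1$ if $u$ comes first and $-1$ otherwise. Call $aa'|uv$ \emph{tight} if $o_a(u,v)$, $o_{a'}(u,v)$, $o_u(a,a')$ and $o_v(a,a')$ are all defined. The drawing is \emph{tame} if the runs can be chosen so that every tight $aa'|uv$ satisfies
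\begin{equation}\label{eq:T}
\br{u,v}_{aa'}=o_a(u,v)=o_{a'}(u,v)\quad\text{and}\quad\br{a,a'}_{uv}=o_u(a,a')=o_v(a,a').
\end{equation}

\begin{proposition}\label{pro:tame}
There is an absolute constant $C_1$ such that, for $m,L\ge2$ and $N\ge(mL)^{C_1}$, every drawing of $K_N^m$ contains a tame drawing of $K_L^m$.
\end{proposition}

Linear orders $\prec_1,\dots,\prec_d$ on a set $X$ form a \emph{two-change system} if, for any two elements, their relative order changes at most twice as $j$ runs from $1$ to $d$. A subset of $X$ is \emph{monotone} if on it each $\prec_j$ equals $\prec_1$ or its reverse. In this section and in Section~\ref{sec:mono} we put
\[
d=m-1,\qquad s=n+m\lceil\log n\rceil .
\]

\begin{proposition}\label{pro:mono}
There is an absolute constant $C_2$ with the following property. Let $X$ carry a two-change system of $d$ orders, with $|X|\ge2^{C_2ms}$. Let $Y_1,\dots,Y_{d'}$, with $d'\le d$, be nonempty finite sets, and let each $x\in X$ be joined to at least a quarter of each $Y_j$. Then some monotone $n$-subset of $X$ has at least $2^{-C_2s}|Y_j|$ common neighbours in $Y_j$, for every $j$.
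\end{proposition}

\subsection{Proof of the upper bound, assuming the propositions}

Fix a tame drawing with classes $X_1,\dots,X_m$, and number the runs of each class at each vertex by $1$ and $2$. Colour the edge $au$, where $a\in X_i$, $u\in X_j$ and $i<j$, by the number of the run of $u$ at $a$ together with the number of the run of $a$ at $u$. There are four colours. If all edges between $A\subseteq X_i$ and $U\subseteq X_j$ have one colour, we call $(A,U)$ \emph{monochromatic}. Every $K_{2,2}$ between $A$ and $U$ is then tight.

Let $A\subseteq X_i$, and for each $j\ne i$ let $U_j\subseteq X_j$ be nonempty with $(A,U_j)$ monochromatic. For distinct $a,a'\in A$, and for $u\in U_j$ and $w\in U_l$ with $j\ne l$, we have:
\begin{itemize}
\item[(a)] $o_u(a,a')$ does not depend on $u\in U_j$, and so defines a linear order $<_j$ on $A$;
\item[(b)] $\br{a,a'}_{uw}=\frac12(o_u(a,a')+o_w(a,a'))$;
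\item[(c)] $\br{u,w}_{aa'}$ does not depend on $u\in U_j$ and $w\in U_l$.
\end{itemize}
Indeed, (a) is part of~\eqref{eq:T}. Item (b) is~\eqref{eq:edge}, since a run contains no vertex of another class. For the same reason, if $u,v\in U_j$ then $\chi_a(u,v,w)=\chi_{a'}(u,v,w)=\br{u,v}_{aa'}$ by~\eqref{eq:T}. So~\eqref{eq:id} gives $\br{u,w}_{aa'}=\br{v,w}_{aa'}$, and (c) follows.

Call $A$ \emph{uniform} over the sets $U_j$ if any two of the orders $<_j$ are equal or opposite, and none of the numbers in (c) depends on the pair $a,a'$. By (a) and (c), uniformity can be tested on one vertex from each $U_j$.

\begin{lemma}\label{lem:system}
In this setting, some $X\subseteq A$ with $|X|\ge\sqrt{|A|}$ carries a two-change system of $d$ orders whose monotone subsets are uniform.
\end{lemma}

\begin{proof}
Choose one vertex from each $U_j$. By (b), $aa'|uw$ has a crossing exactly when the two corresponding orders agree on $a,a'$. Among three orders, an odd number of pairs agree. So by Corollary~\ref{cor:id}(a), all vertices of $A$ have the same rotation on the chosen vertices. Relabel so that it is $(u_1,\dots,u_d)$, with corresponding orders $<_1,\dots,<_d$.

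Each pair $a,a'$ now has a vector $f$ as in Corollary~\ref{cor:id}(b), with $f_g=1$ exactly when $<_g$ and $<_{g+1}$ disagree on the pair. The vector $f$ determines the numbers in (c). Let $X$ be a chain or an antichain of size at least $\sqrt{|A|}$ in the intersection of the orders $<_j$.

If $X$ is an antichain, each pair has some $f_g=1$. As $\sum f_g\le2$, it has no $f_g=2$. Hence the orders $<_j$ form a two-change system and determine $f$, as required.

If $X$ is a chain, each pair has $f_g=2$ for at most one $g$, and $f_g=0$ otherwise. For $a<_1a'$, item (b) shows that $f_g=0$ means $a\lhd_{u_gu_{g+1}}a'$, while $f_g=2$ means $a\lhd_{u_{g+1}u_g}a'$. Both relations are transitive. So reversing $<_1$ on the pairs with $f_g=2$ creates no directed triangle, and gives a linear order $\prec_{g+1}$. Let $\prec_1$ be $<_1$. On each pair at most one of these orders disagrees with $\prec_1$, so they form a two-change system. They also determine $f$.
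\end{proof}

\begin{lemma}\label{lem:canon}
Let $T_i\subseteq X_i$ be $n$-sets such that all pairs $(T_i,T_j)$ are monochromatic and each $T_i$ is uniform over the others. Then they induce a canonical drawing.
\end{lemma}

\begin{proof}
Let $\bs i$ be $T_i$ with one of its orders $<_j$, and define $\sigma(j,i)$ so that $T_i$ ordered by $<_j$ is $\sigma(j,i)\bs i$. Then (C2) follows from (b).

For (C1), consider the indices $j$ with $\sigma(j,i)=\varepsilon$. Put $j$ before $l$ if $\br{u,w}_{aa'}=1$ for $u\in T_j$, $w\in T_l$ and $a,a'\in T_i$. This is a tournament by (b) and uniformity, and it has no directed triangle by~\eqref{eq:id}. List the indices in this order. The pair in (C1) is natural: for two vertices from the same $T_j$ use~\eqref{eq:T}, and for vertices from different sets use (b) and the choice of the listing.
\end{proof}

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm:main}]
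By Proposition~\ref{pro:tame}, it suffices to find a canonical $K_n^m$ in a tame $K_L^m$ with $L=\lceil2^{(3C_2+1)ms}\rceil$. We choose $T_1,\dots,T_m$ in turn. Before step $i$ we have $T_1,\dots,T_{i-1}$, and sets $Y_j\subseteq X_j$ for $j\ge i$ with $|Y_j|\ge2^{-C_2(i-1)s}L$. Each set $T_h$ already chosen forms a monochromatic pair with each of the other $m-1$ sets, and is uniform over them. Initially $Y_j=X_j$.

For every $a\in Y_i$ and $j>i$, some colour appears on at least a quarter of the edges from $a$ to $Y_j$. Keep at least $4^{-d}|Y_i|$ vertices $a$ for which these colours $c_j$ are the same. Averaging over the choice of $u_j\in Y_j$ for $j>i$, we obtain a set $A$ of at least $16^{-d}|Y_i|$ kept vertices such that every edge $au_j$ with $a\in A$ has colour $c_j$. For $j<i$ take any $u_j\in T_j$.

Apply Lemma~\ref{lem:system} to $A$ and the sets $\{u_j\}$. The resulting set $X$ has size at least $2^{C_2ms}$. Apply Proposition~\ref{pro:mono} to $X$, joining $x$ to $y\in Y_j$ (for $j>i$) when $xy$ has colour $c_j$. Let $T_i$ be the monotone set obtained, and replace each $Y_j$ with $j>i$ by the common neighbourhood of $T_i$ in it. The new $Y_j$ contains $u_j$, so $T_i$ is uniform over the other sets. After step $m$, Lemma~\ref{lem:canon} applies.
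\end{proof}

\section{Proof of Proposition~\ref{pro:tame}}\label{sec:tame}

A \emph{cluster} is an $L$-subset of a class. Two disjoint clusters $P,P'$ \emph{alternate} at a vertex adjacent to both if its rotation contains $u,w,v,w'$ in this cyclic order, with $u,v\in P$ and $w,w'\in P'$. We first find many clusters that do not alternate, and then select one from each class.

\subsection{Clusters that do not alternate}

We group vertices by crossing patterns, using an $\varepsilon$-net argument. Set systems of bounded VC-dimension were used earlier for simple drawings, for instance by Suk~\cite{suk}. The following lemma is a signed version, for stars, of the fact that intersection graphs of pseudo-segments have bounded VC-dimension, which goes back to Pach and T\'oth~\cite{pt}.

\begin{lemma}\label{lem:star}
Let $z$ be a vertex, and let $S$ be a set of $q\ge1$ directed edges not incident with $z$. As $u$ ranges over the neighbours of $z$, the vector $(\sg(zu,e))_{e\in S}$ takes at most $9q^3$ values.
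\end{lemma}

\begin{proof}
The ends of edges of $S$, and the vertices $u$ for which $zu$ crosses no edge of $S$, account for at most $2q+1$ values. For every other $u$, truncate $zu$ at its last crossing with $S$. The crossings within $S$ divide its edges into at most $q^2$ pieces. Group the truncated arcs by the piece on which they end and the side from which they arrive.

The arcs of one group meet each other only at $z$, and they meet the edge carrying the piece only at their ends. So consecutive arcs, together with the part of the piece between them, bound triangles with disjoint interiors. No edge of $S$ crosses the piece. Hence if a triangle contains no end of an edge of $S$, its two arcs have the same vector. Each of the at most $2q^2$ groups thus gives at most $2q+1$ values.
\end{proof}

\begin{lemma}\label{lem:laminar}
There is an absolute constant $c_0$ such that the following holds. If $R\ge c_0m^5M^3L^3$ is an integer and $N>R^{23}$, then every drawing of $K_N^m$ has $M$ disjoint clusters in each class, no two of which alternate at a vertex of a third.
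\end{lemma}

\begin{proof}
Choose three \emph{roots} in different classes (two if $m=2$). Keep $N'=R^{23}$ other vertices in each class, and let $E$ be the set of edges among the kept vertices, directed arbitrarily. An edge $e$ \emph{distinguishes} vertices $u,v$ of one class if $\sg(zu,e)\ne\sg(zv,e)$ for some root $z$ adjacent to them. Since $mN'^2\exp(-R)<1$, a random choice of $R^2$ edges shows that there is a set $S\subseteq E$ of at most $R^2$ edges which contains a distinguishing edge for every pair that has more than $|E|/R$ of them.

Divide the rotation at each root into at most $R$ intervals, each with at most $mN'/R$ kept vertices. Classify the kept vertices of each class by their interval and their vector from Lemma~\ref{lem:star}, at each adjacent root. There are at most $(9R^7)^3$ parts. Cutting the parts into clusters and discarding remainders leaves at least $N'/2L$ clusters in each class. At most $L|E|/R$ edges distinguish some two vertices of a given cluster, as we may compare each of its vertices with a fixed one.

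Pick $M$ clusters from each class, independently and uniformly. Two given picks lie in a common interval at some root with probability at most $6m/R$. This event includes the case that they coincide. For three given picks $P,P',P''$, with $P',P''$ in different classes, the probability that an edge between $P'$ and $P''$ distinguishes two vertices of $P$ is at most
\[
(L|E|/R)(2L/N')^2\le4m^2L^3/R.
\]
By the union bound, there is an outcome in which none of these events occurs.

Now let $a$ be a vertex of a picked cluster, adjacent to two other picked clusters $P,P'$. Some root $z$ is adjacent to both $P$ and $P'$. For $u\in P$ and $w\in P'$,
\[
\br{u,w}_{za}=\sg(zu,aw)-\sg(zw,au).
\]
The first term does not depend on $u$, and the second does not depend on $w$. So for $u,v\in P$, the difference $\br{v,w}_{za}-\br{u,w}_{za}$ does not depend on $w\in P'$. Neither does $\chi_z(u,v,w)$, since $P$ and $P'$ lie in different intervals at $z$. By~\eqref{eq:id}, neither does $\chi_a(u,v,w)$. Hence $P$ and $P'$ do not alternate at $a$.
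\end{proof}

\subsection{Consecutive pairs}

\begin{lemma}\label{lem:twins}
There is an absolute constant $r\ge3$ with the following property. Let the classes of a drawing of $K_{2r,2r}$ be split into pairs $\{a_l,a_l'\}$ and $\{u_k,v_k\}$, for $1\le l,k\le r$. Suppose that each pair is consecutive in the rotation at every vertex of the other class, and let $o$ record its clockwise order there. Then some $a_la_l'|u_kv_k$ satisfies~\eqref{eq:T}.
\end{lemma}

\begin{proof}
By the product Ramsey theorem~\cite{grs} we may pass to three pairs in each class, so that all values of $\br{\cdot,\cdot}$ and $o$ on the eight vertices with indices $l<l'$ and $k<k'$ are independent of these indices. In particular, we may write $o_u=o_{u_k}(a_l,a_l')$, and define $o_v,o_a,o_{a'}$ likewise. Since $K_{3,3}$ is not planar, $a_1a_2|u_1u_2$ has a crossing.

For distinct $x,y\in\{a_1,a_1',a_2,a_2'\}$, define the \emph{defect}
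\[
\delta_{xy}=\br{u_k,v_k}_{xy}-\tfrac12\bigl(o_x(u_k,v_k)+o_y(u_k,v_k)\bigr).
\]
It is the same for $k=1$ and $k=2$. By~\eqref{eq:id}, it equals $\br{u_k,w}_{xy}-\br{v_k,w}_{xy}$ for every $w$ in another pair of that class. Hence
\[
\br{v_1,u_2}_{xy}=\br{u_1,u_2}_{xy}-\delta_{xy},\qquad
\br{u_1,v_2}_{xy}=\br{u_1,u_2}_{xy}+\delta_{xy}.
\]
Both lie in $[-1,1]$, and so:
\begin{itemize}
\item[($*$)] if $xy|u_1u_2$ has a crossing, then $\delta_{xy}=0$ and $xy|u_1v_2$ has a crossing.
\end{itemize}
The same holds with the two classes interchanged.

By ($*$), both $a_1a_2|u_1u_2$ and $a_1a_2|u_1v_2$ have crossings. By the interchanged form of ($*$),
\[
\br{a_1,a_1'}_{u_1u_2}=o_u\ne0,\qquad \br{a_1,a_1'}_{u_1v_2}=\tfrac12(o_u+o_v).
\]
The first equation lets us apply ($*$) to $a_1,a_1'$. This gives $\br{u_1,v_1}_{a_1a_1'}=\frac12(o_a+o_{a'})$, and shows that the second expression is nonzero, so $o_u=o_v$. By symmetry, $\br{a_1,a_1'}_{u_1v_1}=\frac12(o_u+o_v)$ and $o_a=o_{a'}$. Together these give~\eqref{eq:T}.
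\end{proof}

\subsection{Selecting one cluster from each class}

\begin{proof}[Proof of Proposition~\ref{pro:tame}]
Let $h=4m^3L$ and $M=(mL)^{c_1}$, where $c_1$ is a large absolute integer. If $C_1$ is large enough, Lemma~\ref{lem:laminar} gives $M$ clusters in each class. Discard all other vertices.

A cluster $P$ adjacent to a vertex $a$ cuts the rotation at $a$ into $L$ \emph{gaps}, and every other cluster adjacent to $a$ lies within one gap. A gap is \emph{wide} if it contains at least $h$ clusters, and \emph{narrow} otherwise. Fewer than $Lh$ clusters lie in narrow gaps of $P$, so some gap is wide. Removing the wide gaps splits $P$ into \emph{runs} at $a$, one for each wide gap. These runs define $o_a$ and tightness.

\medskip\noindent\textbf{Claim.} \emph{At most $mM/h$ clusters have three or more wide gaps at $a$.}

Cut the rotation at $a$ at one point, and consider the wide gaps, of all clusters, that avoid this point. Any two are nested or disjoint, so they form a forest under inclusion. Its leaves are disjoint, so there are at most $mM/h$ of them. Regard the roots of the forest as siblings. Then gaps of the same cluster are siblings, because a gap of another cluster that contains one of them contains the whole cluster. A forest with $\ell$ leaves has at most $2\ell$ nodes that have a sibling, and a cluster with three wide gaps supplies two such nodes. The claim follows.

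\medskip
Call two clusters from different classes a \emph{bad pair} if they span a tight $K_{2,2}$ that violates~\eqref{eq:T}. Fix two classes, and let $\beta$ be the proportion of bad pairs between them. By averaging, we can mark two vertices in each cluster so that, for a proportion at least $\beta/L^4$ of the pairs, the marked vertices form such a $K_{2,2}$.

Pick $r$ clusters from each of the two classes, independently and uniformly. By two applications of Jensen's inequality, all $r^2$ pairs have this property with probability at least $(\beta/L^4)^{r^2}$. When they do, Lemma~\ref{lem:twins} shows that two picks coincide, or that a pick lies in a narrow gap of another pick from its class, at one of the marked vertices picked on the other side. This has probability at most $5r^3Lh/M$. Therefore
\[
\beta\le L^4(5r^3Lh/M)^{1/r^2}\le 1/(4m^2),
\]
if $c_1$ is large enough.

Finally choose one cluster $X_i$ from each class, independently and uniformly. Consider the following events.
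\begin{itemize}
\item Some $X_j$ has three or more runs at a chosen vertex. By the claim, this has probability at most $m^2L\cdot m/h=1/4$.
\item Some $X_l$ lies in a narrow gap of some $X_j$ at a chosen vertex. This has probability at most $m^3L\cdot Lh/M\le1/4$.
\item Some pair $X_i,X_j$ is bad. This has probability at most $1/4$.
\end{itemize}
If none of them occurs, then $X_1,\dots,X_m$ induce a tame drawing.
\end{proof}

\section{Proof of Proposition~\ref{pro:mono}}\label{sec:mono}

We arrange part of $X$ as the leaves of a shallow tree, and show that monotone sets have large weight with respect to this tree. We then use dependent random choice (see~\cite{fs}) to show that sets with few common neighbours have smaller weight. Put
\[
k=2^s,\qquad t=8d,\qquad \Delta=d^2 .
\]
The \emph{type} of a pair $x\prec_1x'$ is the set of $j$ with $x\prec_jx'$. There are at most $\Delta$ types. The pairs of a given type $\tau$ form a partial order, and its chains, which we call \emph{$\tau$-chains}, are monotone.

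\subsection{A tree}

Two subsets of $X$ are \emph{separated} if, in each order $\prec_j$, one of them entirely precedes the other.

\begin{lemma}\label{lem:split}
Every $Z\subseteq X$ with $|Z|\ge k^{11}$ contains $k$ pairwise separated subsets of size at least $|Z|/k^{11}$.
\end{lemma}

\begin{proof}
Cut each order on $Z$ into $R=4dk$ intervals of size at most $2|Z|/R$. A \emph{cell} is a nonempty intersection of one interval from each order. Encode the cell of $x$ by the set of pairs $(j,p)$ such that $x$ is in one of the first $p$ intervals of $\prec_j$. Given four such pairs sorted by $j$, the membership patterns $1010$ and $0101$ cannot both occur, as two elements would then change their order three times. So these sets have VC-dimension at most $3$, and by the Sauer--Shelah lemma there are at most $(dR)^3$ cells.

The cells of size at least $|Z|/(2(dR)^3)\ge|Z|/k^{11}$ therefore cover at least half of $Z$. If fewer than $k$ of them have been chosen, then fewer than $2kd|Z|/R=|Z|/2$ elements share an interval with a chosen cell. So we can greedily choose $k$ of these cells, no two sharing an interval.
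\end{proof}

If $C_2\ge88$, we can iterate the lemma $t$ times. We get a set $X'\subseteq X$ of size $k^t$ forming the leaves of a complete $k$-ary tree of height $t$, in which any two siblings are separated. Here we identify a node with the set of leaves below it. All pairs of leaves between two given siblings have the same type and direction, so we may speak of $\tau$-chains of siblings.

\subsection{The weight of monotone sets}

Let $U\subseteq X'$, let $\nu$ be a node, and let $\emptyset\ne T\subseteq U\cap\nu$. Define $w_{U,\nu}(T)$ as the product of $|U\cap\mu'|/|U\cap\mu|$ over all tree edges, from a parent $\mu$ to a child $\mu'$, that lie on the paths from $\nu$ to $T$. When $\nu$ is the root we write $w_U(T)$.

A single leaf has weight $1/|U|$. Adding a leaf $x$ to $T$ multiplies $w_U(T)$ by $1/|U\cap\mu|$, where $\mu$ is the lowest node that contains $x$ and meets $T$. For $|T|<n$ there are at most $nt$ candidates for $\mu$. Consequently:
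\begin{itemize}
\item[(W1)] the $n$-subsets of $U$ have total weight at most $W=(nt)^n$;
\item[(W2)] if $U\subseteq U'$, and $|U\cap\mu|\ge\eta|U'\cap\mu|$ for every node $\mu$ meeting $U$, then $w_U(T)\le\eta^{-n}w_{U'}(T)$ for every $n$-set $T\subseteq U$.
\end{itemize}

The next proof uses the familiar box-packing form of Seidenberg's argument~\cite{seid} for the Erd\H os--Szekeres theorem.

\begin{lemma}\label{lem:weight}
If $|U|\ge4^tn^\Delta$, then the monotone $n$-subsets of $U$ have total $w_U$-weight at least $\rho=(2k)^{-2n}(4\Delta)^{-tn}$.
\end{lemma}

\begin{proof}
Ignore the nodes that miss $U$, and write $|\nu|$ for $|U\cap\nu|$. For a node $\nu$ of height $h$, let $\lambda_\tau(\nu)$ be the largest integer such that, for each $1\le l\le\lambda_\tau(\nu)$, the $\tau$-chains of size $l$ in $U\cap\nu$ have total $w_{U,\nu}$-weight at least
\begin{equation}\label{eq:thr}
(2k)^{2-2l}(4\Delta)^{-hl}.
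\end{equation}
Singletons have total weight $1$, so $\lambda_\tau(\nu)\ge1$. We prove by induction on $h$ that
\[
\prod_\tau\lambda_\tau(\nu)\ge|\nu|/4^h .
\]
At the root this gives $\lambda_\tau\ge n$ for some $\tau$, and the lemma follows. The case $h=0$ is clear.

Let $h\ge1$. Discard the children $\mu$ of $\nu$ with $|\mu|<|\nu|/2k$. Their total size is at most $|\nu|/2$. For each $\tau$, discard also the children with $\lambda_\tau(\mu)>\lambda_\tau(\nu)$. Their total size is less than $|\nu|/4\Delta$, since otherwise the chains inside them would reach the bound~\eqref{eq:thr} for $l=\lambda_\tau(\nu)+1$. The remaining children have total size at least $|\nu|/4$.

Along a $\tau$-chain of remaining children, the values $\lambda_\tau(\mu)$ sum to at most $\lambda_\tau(\nu)$. Otherwise we could write $l=\lambda_\tau(\nu)+1$ as $l_1+\dots+l_p$, with $p\ge2$ and $1\le l_i\le\lambda_\tau(\mu_i)$, for distinct members $\mu_i$ of the chain. Taking unions of $\tau$-chains of size $l_i$ in $\mu_i$ would give $\tau$-chains of size $l$ with total weight at least
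\[
\prod_{i=1}^p(2k)^{-1}(2k)^{2-2l_i}(4\Delta)^{-(h-1)l_i}\ \ge\ (2k)^{2-2l}(4\Delta)^{-hl},
\]
contrary to the definition of $\lambda_\tau(\nu)$.

For a remaining child $\mu$, let $\Lambda_\tau(\mu)$ be the largest such sum over $\tau$-chains ending at $\mu$. Assign to $\mu$ the box $\prod_\tau\bigl(\Lambda_\tau(\mu)-\lambda_\tau(\mu),\,\Lambda_\tau(\mu)\bigr]$. The boxes lie in $\prod_\tau(0,\lambda_\tau(\nu)]$. They are disjoint, because any two children form a $\tau$-chain for some $\tau$. Comparing volumes and using the induction hypothesis, we get $\prod_\tau\lambda_\tau(\nu)\ge(|\nu|/4)/4^{h-1}$.
\end{proof}

\subsection{Common neighbourhoods}

\begin{proof}[Proof of Proposition~\ref{pro:mono}]
By adding sets joined to all of $X$, we may assume that $d'=d$. Let $\theta=2^{-C_2s}$, and call an $n$-set \emph{$j$-poor} if it has fewer than $\theta|Y_j|$ common neighbours in $Y_j$.

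Sample $s$ elements from each $Y_j$, independently and uniformly. Let $V$ be the set of elements of $X'$ joined to all the samples, and let $V_j\supseteq V$ be the set of those joined to all the samples not taken from $Y_j$. Let $P_j$ be the total $w_{V_j}$-weight of the $j$-poor subsets of $V$. Conditioning on the samples not taken from $Y_j$, and using (W1), we get
\[
\mathbb E|V|\ge4^{-s}\,\mathbb E|V_j|,\qquad
\mathbb E\bigl[|V_j|P_j\bigr]\le\theta^sW\,\mathbb E|V_j| .
\]
Also $\mathbb E|V|\ge4^{-sd}k^t$. Hence in some outcome
\[
3|V|\ \ge\ 4^{-sd}k^t+\frac{4^{-s}}{d}\sum_j|V_j|+\frac{4^{-s}}{d\,\theta^sW}\sum_j|V_j|P_j .
\]
Fix such an outcome. Then
\[
|V|\ge 2^{6ds}/3,\qquad \sum_j|V_j|\le3d\,4^s|V|,\qquad \sum_jP_j\le3d\,4^s\theta^sW .
\]

Let $\eta=1/(6d\,4^s(t+1))$. Start with $U=V$, and as long as $0<|U\cap\mu|<\eta|V_j\cap\mu|$ for some node $\mu$ and some $j$, delete $U\cap\mu$ from $U$. Each node is used at most once, so at most $\eta(t+1)\sum_j|V_j|\le|V|/2$ elements are deleted. Since $s\ge4$ and $n^\Delta\le2^{ds}$, the final set satisfies $|U|\ge2^{6ds}/6\ge4^tn^\Delta$.

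By Lemma~\ref{lem:weight}, the monotone $n$-subsets of $U$ have total $w_U$-weight at least $\rho$. By (W2), the subsets of $U$ that are $j$-poor for some $j$ have total $w_U$-weight at most $3d\,4^s\eta^{-n}W\theta^s$. Now
\[
\log\bigl(3d\,4^s\eta^{-n}W/\rho\bigr)=O\bigl(ns+nd\log(2d)\bigr)=O(s^2),
\]
where we used $nd\log(2d)\le nd\log(2n)+d^2$. As $\theta^s=2^{-C_2s^2}$, the second weight is less than $\rho$ once $C_2$ is large enough. So some monotone $n$-set is $j$-poor for no $j$.
\end{proof}

\section{The lower bound}\label{sec:lower}

A copy of $K_n^m$ in $K_N^m$ takes $n$ vertices from each class. We use two properties of canonical drawings, both immediate from (C1) and (C2), and both invariant under weak isomorphism.
\begin{itemize}
\item[(P1)] Every $K_{2,2}$ between two classes has a crossing.
\item[(P2)] If $a,a'$ are in class $1$ and $u,w$ are in two different other classes, then whether $aa'|uw$ has a crossing depends only on the classes of $u$ and $w$.
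\end{itemize}

The first construction is the random half-circle drawing of~\cite{sz}. The calculation extends the one made for $m=2$ in~\cite{kstz}.

\begin{lemma}\label{lem:lb1}
$N(m,n)>2^{(m-1)(n^2-3)/2n}$.
\end{lemma}

\begin{proof}
Place the vertices of $K_N^m$ generically on a line, one class after another. Draw each edge as a half-circle above or below the line, independently at random. This drawing is simple.

For $a<a'<u<v$, the graph $aa'|uv$ has a crossing only if $au$ and $a'v$ are on the same side. Take $n$-sets from two classes. Under (P1), all edges between them are on the same side, except possibly the longest and the shortest. This has probability $2^{-(n^2-3)}$. So the expected number of copies of $K_n^m$ satisfying (P1) is less than $N^{mn}2^{-\binom m2(n^2-3)}$, which is at most $1$ when $N\le2^{(m-1)(n^2-3)/2n}$.
\end{proof}

The second construction is a lexicographic product.

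\begin{lemma}\label{lem:lb2}
For $m\ge3$ we have $N(m,n)>(n-1)^{\binom{m-1}2}$.
\end{lemma}

\begin{proof}
We first describe how to \emph{split} a vertex $a$, given a partition of its rotation into two intervals. Take a small round disc around $a$, after a homeomorphism, so that the edges of one interval enter through the upper half-circle and the others through the lower one. Replace $a$ by $n-1$ vertices on the horizontal diameter. Outside the disc, replace each edge $au$ by $n-1$ parallel arcs from $u$. Join their entry points to the new vertices by segments, matching the left-to-right orders.

The new drawing is simple, and each new vertex has the rotation of $a$. Each copy of an edge inherits the crossings of that edge. For two new vertices $a',a''$, the graph $a'a''|uw$ has a crossing exactly when $u$ and $w$ belong to the same interval.

Let $p=\binom{m-1}2$ and $N=(n-1)^p$. Start with a straight-line drawing in convex position in which class $1$ is a single vertex, and classes $2,\dots,m$ have size $N$ and occupy consecutive arcs. The cyclic sequence $(2,\dots,m)$ has $p$ partitions $\Pi_1,\dots,\Pi_p$ into two nonempty intervals. For $\ell=1,\dots,p$, split every vertex of class $1$ according to $\Pi_\ell$.

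We obtain a drawing of $K_N^m$ whose first class is indexed by the words in $\{1,\dots,n-1\}^p$. If $a,a'$ first differ in position $\ell$, then $aa'|uw$ has a crossing exactly when the classes of $u$ and $w$ lie in the same part of $\Pi_\ell$. In a copy of $K_n^m$ satisfying (P2), all pairs among the $n$ words would therefore first differ in the same position. This needs $n$ letters, and there are only $n-1$.
\end{proof}

For $n\ge3$, Lemma~\ref{lem:lb1} gives $\log N(m,n)\ge mn/6$. This suffices when $m=2$. For $m\ge3$, Lemma~\ref{lem:lb2} also gives $\log N(m,n)\ge(m^2\log n)/18$. The proof of Theorem~\ref{thm:main} is complete.

\section{Proof of Theorem~\ref{thm:bip}}\label{sec:bip}

Let the classes be $A$ and $Y$, with $|A|\ge Cn^3$ and $|Y|\ge n^32^{9n}$. Choose $p_1,p_2,p_3\in Y$ at random. For each $a\in A$, with probability bounded below by a positive constant, they appear clockwise at $a$ and each of the three open intervals between them contains at least $|Y|/4$ vertices. If $C$ is large enough, we can fix a choice for which this holds for $(24n)^3$ vertices $a$.

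For any two such vertices $a,a'$, identity~\eqref{eq:id} shows that $\br{p,q}_{aa'}=1$ for one of $(p,q)=(p_1,p_2),(p_2,p_3),(p_3,p_1)$. They are then comparable in $\lhd_{pq}$. So one of these three partial orders, say $\lhd_{pq}$, has a chain of size $24n$. By convexity, this chain has a subset $T$ of size $3n$ for which the set
\[
Y'=\{u\in Y\setminus\{p,q\}:\ \chi_a(p,u,q)=1\text{ for all }a\in T\}
\]
has size at least $|Y|\binom{6n}{3n}/\binom{24n}{3n}\ge8^{-3n}|Y|\ge n^3$.

Let $a,a'\in T$ and $u,v\in Y'$. Applying~\eqref{eq:id} to $p,u,q$ gives $\br{p,u}_{aa'}=1$, and likewise $\br{p,v}_{aa'}=1$. Applying it to $p,u,v$ then gives
\begin{equation}\label{eq:wedge}
\br{u,v}_{aa'}=\tfrac12\bigl(\chi_a(p,u,v)+\chi_{a'}(p,u,v)\bigr).
\end{equation}
Since every $aa'|pu$ has a crossing, Corollary~\ref{cor:id}(a) shows that every $u\in Y'$ has the same rotation on $T$ as $p$. Cut this cyclic order into three linearly ordered blocks of size $n$, and let $x_i,y_i$ be the first and last vertices of block $i$.

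By Corollary~\ref{cor:id}(b), for any two vertices $u,v\in Y'$ there is an $i$ with $\br{x_i,y_i}_{uv}=1$, so that $u,v$ are comparable in $\lhd_{x_iy_i}$. Hence one of these three partial orders has a chain $Y''$ of size $n$. Let $T'$ be the corresponding block.

By Corollary~\ref{cor:id}(b) again, $\br{a,a'}_{uv}=1$ for all $a<a'$ in $T'$ and all distinct $u,v\in Y''$. Thus the left side of~\eqref{eq:wedge} is nonzero for these vertices. It follows that the rotations at the vertices of $T'$, read from $p$, induce one common order on $Y''$, and that $\br{u,v}_{aa'}=1$ whenever $u$ precedes $v$ in it. With this order, $[T',Y'']$ is natural.\qed

\end{document}
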